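\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\We}{\mathsf{W}}
\newcommand{\Ht}{\mathsf{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\Proof}{\noindent{\it Proof.}\ }
\newcommand{\Part}[1]{\medskip\noindent{\it #1}\ }

\begin{document}
\title{Symplectically Adjoint Maps, the Hilbert Transform\\
and the Local Algebras of Hadamard States:\\
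A Short Proof of Verch's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
Verch determined the structure of the local von Neumann algebras of the
Klein-Gordon field in quasifree Hadamard representations on a globally
hyperbolic spacetime. They are locally quasiequivalent, locally
definite and split; those of regular diamonds with non-void causal
complement are hyperfinite type ${\rm III}_1$ factors; and Haag duality
holds in pure states. We give a short proof of the whole theorem,
including the continuity theorem for symplectically adjoint maps that
underlies it. The starting point is that multiplication by $i$ in the
one-particle space is, up to a smoothing operator, the Hilbert transform
in time. Quasiequivalence and the split property then follow by adding
Gaussian noise. The type is ${\rm III}_1$ because a characteristic
function does not belong to the Sobolev space $H^{1/2}$. No spacetime
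deformation, reference vacuum, scaling limit or Araki-Yamagami criterion
is used.}

\section{Introduction}

The paper \cite{V97} contains an abstract result, Theorem 2.2, on the
continuity of symplectically adjoint maps. Its application, Theorem 3.6,
describes the local algebras in quasifree Hadamard representations. We
prove both in full, as Theorems \ref{cont} and \ref{main} below. Nearly
all of the difficulty lies in the second.

The original proof of that theorem combines the earlier papers
\cite{V93,V94} with three substantial tools. Duality, primarity and the
split property are first established for the vacuum of an ultrastatic
spacetime and then transported by the deformation method of \cite{FNW}.
Quasiequivalence comes from the theorem of Araki and Yamagami \cite{AY}.
The type is found by passing to a scaling limit and applying a version
of Fredenhagen's argument \cite{Fr}. Several of these parts have been
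revisited. A pseudodifferential treatment covering adiabatic states is
given in \cite{JS}, a general deformation argument for the split
property in \cite{Fe}, and modular nuclearity in \cite{LS}. New
approaches to the Araki-Yamagami criterion appear in \cite{Lo,CCS}.

The present proof dispenses with all three tools and works in the given
state on the given spacetime. It rests on the identity
\[
 i\,\mathbf{k}x=\mathbf{k}Vx+Tx .
\]
Here $\mathbf{k}$ is the one-particle map, $V$ is a cut-off Hilbert
transform in time, and $T$ is smoothing. The scalar product with
$\mathbf{k}x$ shows that the one-particle topology is locally that of
$H^{1/2}\oplus H^{-1/2}$. The scalar product with a vector localized
elsewhere shows that spacelike correlations are nuclear. Two short
lemmas on Fock space and one on $H^{1/2}$ turn these two facts into the
theorem.

No result of \cite{V93,V94,V97} is used. About Hadamard states we quote
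only Radzikowski's wave front set condition, which is now commonly taken
as their definition. The other inputs are the classical Cauchy problem
with its energy estimate and general facts on Sobolev spaces, second
quantization and von Neumann algebras. They are stated where they are
needed.

Several ingredients have a history. The plan of reducing everything to
the $H^{1/2}\oplus H^{-1/2}$ topology is Verch's and, in Minkowski
space, Araki's \cite{A64}. Hilbert space valued wave front sets come
from \cite{SVW}; see also the frequency splitting in \cite{CS}. Deriving
the split property from a normal product state goes back to
\cite{Bu,DL}, and a trace class condition is used for this purpose in
\cite{CPST}. Further credits accompany the lemmas. Our contribution is
the direct route from the displayed identity to the complete theorem.

Chapter 2 treats symplectically adjoint maps. Sections 3.1 and 3.2 fix
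notation and prove the Fock space lemmas, Section 3.3 proves the
identity, and Section 3.4 states and proves the structure theorem. The
lemma on $H^{1/2}$ is in the Appendix.

\section{Continuity of Symplectically Adjoint Maps}

Let $(S,\sigma)$ be a symplectic space and $\mu$ a scalar product with
$|\sigma(x,y)|^2\le4\mu(x,x)\mu(y,y)$. On the $\mu$-completion of $S$
one has $\sigma(x,y)=2\mu(x,R_\mu y)$ for a bounded skew-adjoint
operator $R_\mu$, the {\it polarizator}. Linear maps $V,W$ of $S$ are
{\it symplectically adjoint} if $\sigma(Vx,y)=\sigma(x,Wy)$.

\begin{Theorem}\label{cont}
(a) Let $R$ be a normal, possibly unbounded operator in a real or
complex Hilbert space. Let $V,W$ be bounded, with $\|V\|\le v$ and
$\|W\|\le w$, where $v,w>0$. Suppose that $W\dom R\subset\dom R$ and
$V^*R=RW$ on $\dom R$. Then, for $0\le s\le2$, both $V$ and $W$ preserve
$\dom|R|^{s/2}$, and the seminorm $\|x\|_s=\||R|^{s/2}x\|$ satisfies
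\begin{equation}\label{interp}
 \|Vx\|_s\le w^{s/2}v^{1-s/2}\|x\|_s,\qquad
 \|Wx\|_s\le v^{s/2}w^{1-s/2}\|x\|_s .
\end{equation}
(b) If symplectically adjoint maps $V,W$ of $S$ have $\mu$-norms at most
$v,w$, then \eqref{interp} holds on $S$ with $R=R_\mu$.
\end{Theorem}

\Proof Normality gives $\dom R=\dom R^*$ and $\|Rx\|=\|R^*x\|$. The
hypothesis and its adjoint, $R^*V\supset W^*R^*$, therefore give the
case $s=2$. The case $s=0$ is assumed. For $0<s<2$ and $t>0$ put
\[
 q_t(x)=\inf_{y\in\dom R}\big(\|x-y\|^2+t\|Ry\|^2\big)
 =\int\frac{t\lambda^2}{1+t\lambda^2}\,dm_x(\lambda),
\]
where $m_x$ is the spectral measure of $|R|$ in $x$. The infimum is
attained at $y=(1+t|R|^2)^{-1}x$. By Tonelli's theorem,
\[
 \int_0^\infty q_t(x)\,t^{-1-s/2}\,dt=c_s\|x\|_s^2,\qquad 0<c_s<\infty,
\]
with both sides infinite when $x\notin\dom|R|^{s/2}$. Using $Vy$ as a
competitor gives $q_t(Vx)\le v^2q_{tw^2/v^2}(x)$. Integration yields the
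claim for $V$, and $W$ is treated in the same way. For (b), extend $V,W$
to the completion, where $V^*R_\mu=R_\mu W$. $\Box$

\Part{Remark.} Once the case $s=2$ is known, this is Heinz's inequality
\cite{He}. The argument above is the classical $K$-method of real
interpolation, cf.\ \cite{CHM}, and is not new. It needs no
complexification and no regularization of $R$.

\section{The Structure of Hadamard Representations}

\subsection{Geometry and the Klein-Gordon Field}

Let $(M,g)$ be a connected, four-dimensional, globally hyperbolic
spacetime with volume measure $d\eta$. Cauchy surfaces are smooth and
spacelike. Given one, $\Sigma$, we can write $M=\RR\times\Sigma$ with
$\Sigma=\{t=0\}$, all level sets of $t$ Cauchy surfaces, and
$\partial_t$ timelike \cite{BS}. We put $J=J^+\cup J^-$ and
$\Oo^\perp={\rm int}(M\setminus J(\Oo))$.

A {\it diamond} is the interior of the domain of dependence of a subset
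$G\subset\Sigma$. The base $G$ may be taken open, and is assumed
non-void. The diamond is then $\Oo_G=\{p:J(p)\cap\Sigma\subset G\}$.
With $G'=\Sigma\setminus\overline G$ one has $\Oo_G^\perp=\Oo_{G'}$, and
$\overline{\Oo_G}\subset\Oo_{G_1}$ whenever $\overline G\subset G_1$.
We write $G\Subset G_1$ if $G,G_1$ are open and $\overline G$ is a
compact subset of $G_1$.

Fix a complete Riemannian metric $\gamma$ on $\Sigma$. Call a compact
set $Z\subset\Sigma$ {\it thin} if the volume of
$\{\dist(\cdot,Z)<\varepsilon\}$ is $O(\varepsilon)$. Compact subsets of
finite unions of smooth closed two-dimensional submanifolds are thin. A
diamond is {\it regular} if $G\Subset\Sigma$ and $\partial G$ lies in
such a union.

Let $P=\nabla^a\nabla_a+r$ with $r\in C^\infty(M,\RR)$, and let
$E=E^+-E^-$, where $E^\pm$ is the fundamental solution propagating into
$J^\pm$. The phase space is $K=C_0^\infty(M,\RR)/\ker E$. For $y=[f]$
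write $\varphi_y=Ef$. The symplectic form is
\begin{equation}\label{sigma}
 \sigma([f],y)=\int_M f\varphi_y\,d\eta .
\end{equation}
Cauchy data identify $K$ with $\Dd=\Dd_\Sigma$, where
$\Dd_U=C_0^\infty(U,\RR)\oplus C_0^\infty(U,\RR)$ \cite{Di}. We multiply
the second datum by a fixed nowhere vanishing function so that
$\sigma(x,y)=\int(x_0y_1-x_1y_0)\,d\eta_\gamma$.

Let $\theta(t)$ be smooth, equal to $0$ for $t\le-\varepsilon$ and to
$1$ for $t\ge\varepsilon$. Then
\begin{equation}\label{fx}
 f_x:=[P,\theta]\varphi_x \quad\text{satisfies}\quad [f_x]=x,\qquad
 \supp f_x\subset J(\supp x)\cap\{|t|\le\varepsilon\}.
\end{equation}
For open $\Oo$ let $K(\Oo)=[C_0^\infty(\Oo,\RR)]$. Taking $\varepsilon$
small shows that $K(\Oo)\supset\Dd_{\Oo\cap\Sigma}$. Finite propagation
speed gives $K(\Oo)\subset\Dd_G$ if $J(\Oo)\cap\Sigma\subset G$. In
particular, $K(\Oo_G)=\Dd_G$.

Let $A=1-\Delta_\gamma$, and let $H^s$ be the Sobolev space with norm
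$\|A^{s/2}u\|_{L^2}$. On each compact set this norm is equivalent to the
usual coordinate norm, and multiplication by a test function is bounded.
Let $\|\cdot\|_E$ be the norm of $H^1\oplus H^0$. The energy estimate
\cite{BT} says that for each compact $C\subset M$,
\begin{equation}\label{energy}
 \|\varphi_x\|_{H^1(C)}\le c\|x\|_E,\qquad
 \|[f]\|_E\le c\|f\|_{L^2}\quad(\supp f\subset C).
\end{equation}
We have $\sigma(x,y)=\langle x,Ry\rangle_E$ with
$R(y_0,y_1)=(A^{-1}y_1,-y_0)$, so that $|R|=A^{-1/2}$. The norm
$\|\cdot\|_1$ of Theorem \ref{cont} is therefore that of
\[
 X=H^{1/2}\oplus H^{-1/2}.
\]
Note that $\|x\|_X\le\|x\|_E$, and that $\sigma$ identifies $X$
isometrically with its dual. We write $X_Z$ for the elements supported
in a compact set $Z$, $X_c$ for the union of these spaces, and
$X_{\rm loc}$ for the distributions locally in $X$.

\subsection{Two Lemmas on Second Quantization}

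Let $H$ be a separable complex Hilbert space, with scalar product linear
in the second entry. On the symmetric Fock space $F(H)$, with vacuum
$\Omega$, the Weyl operators obey
\[
 \We(h)\We(h')=e^{-i\Im\langle h,h'\rangle}\We(h+h'),\qquad
 \langle\Omega,\We(h)\Omega\rangle=e^{-\|h\|^2/2}.
\]
For a closed real subspace $L$ let $\Rr(L)=\We(L)''$ and
$L'=\{h:\Im\langle h,L\rangle=0\}$. The polarizator of $L$ is defined by
$\Im\langle x,y\rangle=\Re\langle x,R_Ly\rangle$ for $x,y\in L$. Its
kernel is $L\cap L'$. We use the following general facts.

\begin{itemize}
\item[(F1)] $\Rr(L)'=\Rr(L')$ and $\bigcap_j\Rr(L_j)=\Rr(\bigcap_jL_j)$
\cite{A63}. Thus $\Rr(L)$ is a factor if $L\cap L'=0$.
\item[(F2)] Suppose $L\cap iL=0$ and $L+iL$ is dense. Then $\Omega$ is
cyclic and separating for $\Rr(L)$, and the modular operator $\Delta$ is
the second quantization of the modular operator $\delta=e^b$ of $L$. The
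space $L$ is invariant under $\delta^{it}$ and under the spectral
projections of $|b|$. Moreover $\|\delta^{1/2}x\|=\|x\|$ on $L$, and
$R_L=i\tanh(b/2)|_L$ \cite{EO,FG,Lo}.
\item[(F3)] If $\dim L<\infty$, then $\Rr(L)$ is of type I, by the
Stone-von Neumann theorem. For a symplectic plane it is a type
${\rm I}_\infty$ factor. Hence every $\Rr(L)$ is generated by an
increasing sequence of type I algebras, so it is injective and therefore
hyperfinite. The hyperfinite type ${\rm III}_1$ factor is unique
\cite[Chs.\ XV, XVI, XVIII]{Ta}.
\item[(F4)] An isomorphism between von Neumann algebras on separable
Hilbert spaces is spatial if both commutants are properly infinite
\cite[V.3]{Ta}. This applies if each commutant contains a unital type
${\rm I}_\infty$ factor.
\item[(F5)] A factor $\Mm$ with cyclic and separating vector $\Omega$ is
of type ${\rm III}_1$ if $\log\Delta$ has spectrum $\RR$ on
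$\overline{e\Mm e\Omega}$ for every non-zero projection $e\in\Mm$ fixed
by the modular group \cite[\S3.2]{Co}.
\end{itemize}

A bilinear form on real normed spaces is {\it nuclear} if it equals
$\sum_m\ell_m\otimes\ell_m'$ for linear functionals with
$\sum_m\|\ell_m\|\,\|\ell_m'\|<\infty$.

\begin{Lemma}\label{noise}
Let $k_j:S\to H_j$, $j=1,2$, be real-linear maps with
$\Im\langle k_1x,k_1y\rangle=\Im\langle k_2x,k_2y\rangle$. Suppose that
$\|k_1x\|$ and $\|k_2x\|$ are equivalent norms, and that
$\|k_1x\|^2-\|k_2x\|^2$ is the diagonal of a nuclear form. Then
$\We(k_1x)\mapsto\We(k_2x)$ extends to an isomorphism of the von Neumann
algebras $\Mm_j=\We(k_jS)''$.
\end{Lemma}

\Proof We may replace $H_j$ by the closed complex span of $k_jS$, so
that $\Omega$ is cyclic. Rescale so that $\|\ell_m\|=\|\ell'_m\|$, and
use $4\ell\ell'=(\ell+\ell')^2-(\ell-\ell')^2$. This gives functionals
$a_{jm}$ with $\sum_m\|a_{jm}\|^2<\infty$ and
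\[
 \|k_1x\|^2+\sum_ma_{1m}(x)^2=\|k_2x\|^2+\sum_ma_{2m}(x)^2=:\nu(x).
\]
Fix $j$. By the Riesz theorem, $a_{jm}(x)=2\Im\langle h_m,k_jx\rangle$
with $\sum\|h_m\|^2<\infty$. Let $h=\sum g_mh_m\in H_j$, where the $g_m$
are independent standard real Gaussian variables. Define a normal state
on $\Mm_j$ by
\[
 \psi_j(a)=\mathbf{E}\,\langle\We(h)\Omega,a\We(h)\Omega\rangle .
\]
Since $\We(h)^*\We(y)\We(h)=e^{2i\Im\langle h,y\rangle}\We(y)$, we get
$\psi_j(\We(k_jx))=e^{-\nu(x)/2}$. This does not depend on $j$, so the
GNS representations of $\psi_1$ and $\psi_2$ are unitarily equivalent on
the Weyl operators.

Both representations are faithful. Indeed, if $\psi_j(z)=0$ for a
central projection $z$, then $z\We(h)\Omega=0$ for some $h$. The vector
$\We(h)\Omega$ is cyclic for $\Mm_j$, by the same commutation relation.
Hence $z=0$. $\Box$

\Part{Remark.} The statement is a known consequence of \cite{AY}. The
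random displacement used to prove it is the classical noise channel of
quantum information theory \cite{Ho}.

\begin{Lemma}\label{type}
If $R_L$ does not have closed range, then $\Rr(L)$ is the tensor product
of an abelian algebra and a type ${\rm III}_1$ factor.
\end{Lemma}

\Proof Write $L=\ker R_L\oplus(L\cap iL)\oplus L_0$, noting that
$L\cap iL=\ker(1-|R_L|)$. The summands reduce $R_L$, so they are
orthogonal for the complex scalar product. The first contributes an
abelian tensor factor and the second a type I factor. We may therefore
assume that $L=L_0$ and that $L+iL$ is dense. Then $\Mm=\Rr(L)$ is a
factor, (F2) applies, and $R_L$ is injective but not bounded below.

We can thus choose $x_n\in L$ in the spectral subspace for
$0<|b|\le1/n$, with $\|bx_n\|=1$. These spectral projections tend
strongly to zero, so $bx_n\to0$ and $R_Lx_n\to0$ weakly. For fixed
$z\in\CC$, Taylor expansion gives
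\[
 (\delta^z-1)x_n=z\,bx_n+O(1/n),\qquad
 \langle x_n,(\delta^z-1)x_n\rangle
 =z\langle x_n,bx_n\rangle+z^2/2+O(1/n).
\]
The last left-hand side vanishes at $z=1$. Hence
$\langle x_n,bx_n\rangle\to-1/2$.

Put $u_n=\We(x_n)$, $\alpha_t={\rm Ad}\,\Delta^{it}$ and
$\omega=\langle\Omega,\cdot\,\Omega\rangle$. If $y_n\to0$ weakly and
$\|y_n\|\to c$, then $\We(y_n)\to e^{-c^2/2}$ weakly, as one checks on
the vectors $\We(h)\Omega$. Therefore
\begin{equation}\label{gauss}
 u_n^*\alpha_t(u_n)
 =e^{i\Im\langle x_n,\delta^{it}x_n\rangle}\We((\delta^{it}-1)x_n)
 \longrightarrow e^{-it/2-t^2/2}\,1\quad\text{weakly}.
\end{equation}

Next we show that $u_n^*au_n\to a$ weakly for every $a\in\Mm$. Let
$\Exp(h)=\bigoplus_m h^{\otimes m}/\sqrt{m!}$. The operator $\We(h)$
maps $\Exp(h')$ to a multiple of $\Exp(h'+ih)$, and $\Delta$ maps it to
$\Exp(\delta h')$. The KMS condition gives
\[
 \omega(u_n^*au_n)=\langle a^*\Omega,u_n\Delta u_n^*\Omega\rangle
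 =\langle a^*\Omega,\Exp(i(1-\delta)x_n)\rangle\longrightarrow\omega(a).
\]
Here the constant is fixed by taking $a=1$, and we used that
$(1-\delta)x_n\to0$ weakly. For $y\in L$ we also have
$\|[u_n,\We(y)]\|\to0$, because
$\Im\langle y,x_n\rangle=\Re\langle y,R_Lx_n\rangle\to0$. So for
$w,w'\in\We(L)$,
\[
 \omega(wu_n^*au_nw')=\omega(u_n^*waw'u_n)+o(1)\longrightarrow
 \omega(waw'),
\]
which proves the claim.

Now let $e\ne0$ be an $\alpha$-invariant projection. The projections
$u_n^*eu_n$ converge weakly to $e$, hence strongly. With
$\xi_n=eu_ne\Omega$, \eqref{gauss} gives
\[
 \langle\xi_n,\Delta^{it}\xi_n\rangle
 =\omega\big(e\,(u_n^*eu_n)\,u_n^*\alpha_t(u_n)\,e\big)
 \longrightarrow\omega(e)\,e^{-it/2-t^2/2}.
\]
By L\'evy's continuity theorem, the spectral measures of $\log\Delta$ in
$\xi_n$ converge weakly to a non-zero Gaussian measure, whose support is
$\RR$. Now (F5) applies. $\Box$

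\Part{Remark.} The dependence of the type on the one-particle data has
been studied in \cite{A64,FG}, and the use of asymptotically central
sequences goes back to \cite{AW}. We claim no priority for the criterion
itself.

\subsection{Hadamard States}

A quasifree state $\omega$ on the Weyl algebra of $(K,\sigma)$ is given
by a real-linear map $\mathbf{k}:K\to H$ whose range has dense complex
span, with $2\Im\langle\mathbf{k}x,\mathbf{k}y\rangle=\sigma(x,y)$. Its
GNS representation $\pi_\omega$ sends the Weyl generator of $x$ to
$\We(\mathbf{k}x)$ on $F(H)$ \cite{KW}. Extend $\Phi(f)=\mathbf{k}[f]$
complex-linearly. The two-point function is
$\Lambda(f,f')=\langle\Phi(\bar f),\Phi(f')\rangle$. If $\omega$ is a
Hadamard state in the sense of \cite{KW}, then $\Lambda$ is a
distribution and
\begin{equation}\label{WF}
 {\rm WF}(\Lambda)\subset N\times(-N)
\end{equation}
\cite{Ra,SV}. Here $N$ is one of the two halves of the bundle of
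non-zero null covectors, fixed by convention. The difference of two such
two-point functions is symmetric. Its wave front set thus also lies in
$(-N)\times N$, so the difference is smooth.

For open $U\subset\Sigma$ put $L(U)=\overline{\mathbf{k}\Dd_U}$. The
space $\Dd_U$ always carries the norm of $X$.

\begin{Proposition}\label{key}
Let $\omega$ be a quasifree Hadamard state, and let $G\Subset G_1$.

\smallskip\noindent
(a) There is $c>0$ such that
$c^{-1}\|\mathbf{k}x\|\le\|x\|_X\le c\|\mathbf{k}x+h\|$ for all
$x\in\Dd_G$ and $h\in L(G_1)'$.

\smallskip\noindent
(b) The form $\Re\langle h,\mathbf{k}x\rangle$ on $L(G_1)'\times\Dd_G$
is nuclear.

\smallskip\noindent
(c) If $\mathbf{k}_1$ belongs to a second quasifree Hadamard state, then
$\langle\mathbf{k}x,\mathbf{k}y\rangle-
\langle\mathbf{k}_1x,\mathbf{k}_1y\rangle$ is nuclear on
$\Dd_G\times\Dd_G$.
\end{Proposition}

\Proof Choose $\chi\in C_0^\infty(G_1,\RR)$ equal to $1$ near
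$\overline G$. Take $\varepsilon$ in \eqref{fx} so small that the
compact set $Q=J(\supp\chi)\cap\{|t|\le\varepsilon\}$ lies in
$\Oo_{G_1}$. Choose $\zeta\in C_0^\infty(\Oo_{G_1},\RR)$ equal to $1$
near $Q$. Then $f_{\chi x}=[P,\theta]\zeta\varphi_{\chi x}$ for all
$x\in\Dd$.

\Part{The identity.} Let $\beta$ be a real test function supported in
the product of $\RR$ and a chart of $\Sigma$. The number
$\|\Phi(\beta e^{-i\xi\cdot p})\|^2$ is the Fourier transform of
$(\beta\otimes\beta)\Lambda$ at $(-\xi,\xi)$. Since $\partial_t$ is
timelike, $\xi_0=\xi(\partial_t)$ has a fixed non-zero sign on $N$. By
\eqref{WF}, $\Phi(\beta e^{-i\xi\cdot p})$ therefore decays rapidly on
one of the closed half-spaces $\pm\xi_0\ge0$, the same for all $\beta$.
Now use Fourier inversion and a partition of unity on $\Sigma$. For one
of the two projections $\Pi$ onto a half-line of $t$-frequencies, we
obtain
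\[
 2i\,\Phi(\zeta\Pi f)=\int_M\psi f\,d\eta,\qquad f\in C_0^\infty(M),
\]
with a smooth function $\psi:M\to H$.

The operator $\Ht=i(1-2\Pi)$ is, up to sign, the Hilbert transform in
$t$. It maps real functions to real functions. Define
\[
 Vx=[\zeta\Ht f_{\chi x}]\in\Dd_{G_1}\quad(x\in\Dd),\qquad
 Tx=\int_M\psi f_x\,d\eta\quad(x\in\Dd_G).
\]
For $x\in\Dd_G$ we have $\chi x=x$ and
$if_x=\zeta\Ht f_x+2i\zeta\Pi f_x$. Applying $\Phi$ gives
\begin{equation}\label{identity}
 i\,\mathbf{k}x=\mathbf{k}Vx+Tx .
\end{equation}

\Part{Smooth kernels are nuclear.} Let the superscript ${\sf t}$ denote
the transpose with respect to $d\eta$. For real smooth $a$ and
$x\in\Dd_G$, \eqref{sigma} and \eqref{energy} give
\[
 \Big|\int af_x\,d\eta\Big|
 =\big|\sigma\big([\zeta[P,\theta]^{\sf t}a],x\big)\big|
 \le c\,\|a\|_{C^1(\supp\zeta)}\|x\|_X .
\]
By a partition of unity and Fourier series, $\psi=\sum a_mh_m$ on
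$\supp\zeta$, with real functions $a_m$, vectors $h_m\in H$ and
$\sum\|a_m\|_{C^1}\|h_m\|<\infty$. Hence $T$ is bounded and
$\Im\langle h,Tx\rangle$ is nuclear. For $h\in L(G_1)'$,
\eqref{identity} gives
\[
 \Re\langle h,\mathbf{k}x\rangle=\Im\langle h,i\mathbf{k}x\rangle
 =\Im\langle h,Tx\rangle ,
\]
which proves (b). Expanding the real smooth kernel $\Lambda-\Lambda_1$
in the same way proves (c).

\Part{The map $V$ is bounded on $X$.} Write $Vx=[B\varphi_{\chi x}]$
with $B=\zeta\Ht[P,\theta]\zeta$. By \eqref{sigma}, $V$ has the
symplectic adjoint $Wy=-\chi\cdot[B^{\sf t}\varphi_y]$. The operator
$\Ht$ is bounded on $L^2$ and on $H^1$ of $\RR\times\Sigma$ with the
product metric. Up to smooth density factors its transpose is $-\Ht$.
Since $[P,\theta]$ has order one, both $B$ and $B^{\sf t}$ are bounded
from $H^1(\supp\zeta)$ to $L^2(\supp\zeta)$. By \eqref{energy}, $V$ and
$W$ are bounded for $\|\cdot\|_E$. Theorem \ref{cont} with $s=1$ now
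shows that $V$ is bounded for $\|\cdot\|_X$.

\Part{Proof of (a).} By \eqref{identity},
\[
 \|\mathbf{k}x\|^2=\Im\langle\mathbf{k}x,i\mathbf{k}x\rangle
 =\tfrac12\sigma(x,Vx)+\Im\langle\mathbf{k}x,Tx\rangle
 \le c\|x\|_X^2+c\|\mathbf{k}x\|\,\|x\|_X .
\]
This gives the first inequality. Apply it to a relatively compact
neighbourhood of $\supp\chi$. For all $y\in\Dd$ we find
\[
 |\sigma(x,y)|=|\sigma(x,\chi y)|
 =2\,|\Im\langle\mathbf{k}x+h,\mathbf{k}\chi y\rangle|
 \le c\|\mathbf{k}x+h\|\,\|y\|_X .
\]
The self-duality of $X$ gives the second inequality. $\Box$

\medskip
By (a) and mollification, $\mathbf{k}$ extends to $X_c$ and embeds each
$X_Z$ as a closed subspace of $H$. Conversely, every $h\in H$ has Cauchy
data $\rho h\in X_{\rm loc}$, defined by
$\sigma(\rho h,y)=2\Im\langle h,\mathbf{k}y\rangle$ for $y\in\Dd$. These
definitions give
\begin{equation}\label{dict}
 \rho\,\mathbf{k}x=x,\qquad
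 L(U)'=\{h:\rho h=0\text{ on }U\},\qquad
 \bigcap_{G\supset Z}L(G)=\mathbf{k}X_Z\quad(Z\text{ compact}).
\end{equation}
For the last equality, note that
$\mathbf{k}X_Z\subset L(G)\subset\mathbf{k}X_{\overline G}$ whenever
$Z\subset G\Subset\Sigma$.

Lemma \ref{sob}(a) of the Appendix adds the following. If $Z$ is thin,
and $G\Subset\Sigma$ has thin boundary, then
\begin{equation}\label{thin}
 X_Z=0,\qquad L(G)=\mathbf{k}X_{\overline G},\qquad
 L(G)'\cap L(G_1)\subset L(G'\cap G_2)\quad(G_1\Subset G_2).
\end{equation}
To see this, take $(U,U')$ in that lemma to be
$(\emptyset,\Sigma\setminus Z)$, $(G,G')$ and $(G',G)$, respectively.

\subsection{Quasiequivalence, Split Property, Duality and Type}

For open $\Oo\subset M$ let $\mathcal{A}(\Oo)$ be the $C^*$-algebra
generated by the Weyl elements of $K(\Oo)$, and let
$\Rr_\omega(\Oo)=\pi_\omega(\mathcal{A}(\Oo))''$.

\begin{Theorem}\label{main}
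Let $\omega,\omega_1$ be quasifree Hadamard states of the Klein-Gordon
field with smooth real potential on a globally hyperbolic spacetime.
\begin{itemize}
\item[(a)] The GNS space of $\omega$ is separable and infinite
dimensional.
\item[(b)] For open, relatively compact $\Oo$, the restrictions of
$\pi_\omega$ and $\pi_{\omega_1}$ to $\mathcal{A}(\Oo)$ are
quasiequivalent. If $\Oo^\perp\ne\emptyset$, they are unitarily
equivalent.
\item[(c)] $\bigcap_{\Oo\supset C}\Rr_\omega(\Oo)=\CC1$ if $C$ is a
point. More generally, this holds if $C$ lies in a compact subset of a
finite union of smooth closed two-dimensional submanifolds of a Cauchy
surface.
\item[(d)] Let $\Oo,\Oo_1$ be relatively compact diamonds, possibly
based on different Cauchy surfaces, with $\overline\Oo\subset\Oo_1$.
Then $\Rr_\omega(\Oo)\subset\Nn\subset\Rr_\omega(\Oo_1)$ for some type
${\rm I}_\infty$ factor $\Nn$.
\item[(e)] Every regular diamond $\Oo$ satisfies
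\[
 \Rr_\omega(\Oo)=\bigvee_{\overline{\Oo_I}\subset\Oo}\Rr_\omega(\Oo_I)
 =\bigcap_{\Oo_1\supset\overline\Oo}\Rr_\omega(\Oo_1).
\]
\item[(f)] If $\omega$ is pure, then
$\Rr_\omega(\Oo)'=\Rr_\omega(\Oo^\perp)$ for regular diamonds. Every
pure state locally normal to such an $\omega$ is locally quasiequivalent
to it and has the same duality property.
\item[(g)] For a regular diamond, $\Rr_\omega(\Oo)$ is a factor. It is
of type ${\rm I}_\infty$ if $\Oo^\perp=\emptyset$, and otherwise it is
the hyperfinite type ${\rm III}_1$ factor. In the latter case
$\Rr_\omega(\Oo^\perp)$ is hyperfinite, all factors in its central
decomposition are of type ${\rm III}_1$, and it is a factor if $\omega$
is pure.
\end{itemize}
\end{Theorem}

\Proof Write $\Rr(U)=\Rr(L(U))=\Rr_\omega(\Oo_U)$. In (e)--(g), $G$
denotes the base of $\Oo$.

\Part{(a)} Countably many spaces $L(G)$, $G\Subset\Sigma$, span $H$.
Each is separable by Proposition \ref{key}(a), and $H\ne0$.

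\Part{(b)} Choose $G\Subset\Sigma$ containing
$J(\overline\Oo)\cap\Sigma$, so that $K(\Oo)\subset\Dd_G$. By
Proposition \ref{key}(a),(c), Lemma \ref{noise} applies with
$S=K(\Oo)$. This gives quasiequivalence. If $\Oo^\perp\ne\emptyset$,
then $K(\Oo^\perp)$ contains a symplectic plane. So (F3) and (F4) give
unitary equivalence.

\Part{(c)} The set $C$ lies in a thin subset $Z$ of a Cauchy surface.
For open $G\supset Z$, the diamond $\Oo_G$ contains a relatively compact
neighbourhood of $C$. By (F1), \eqref{dict} and \eqref{thin}, the
intersection is contained in
$\bigcap_{G\supset Z}\Rr(G)=\Rr(\mathbf{k}X_Z)=\CC1$.

\Part{(d)} For any $G\Subset G_1$, apply Lemma \ref{noise} to
\[
 S=\Dd_G\oplus L(G_1)',\qquad k_1(x,h)=\mathbf{k}x+h\in H,\qquad
 k_2(x,h)=\mathbf{k}x\oplus h\in H\oplus H .
\]
The symplectic forms agree. The norms are equivalent by Proposition
\ref{key}(a). Their squares differ by
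$2\Re\langle h,\mathbf{k}x\rangle$, which is nuclear by Proposition
\ref{key}(b). We obtain an isomorphism
\begin{equation}\label{product}
 \Rr(G)\vee\Rr(G_1)'\cong\Rr(G)\,\overline\otimes\,\Rr(G_1)',\qquad
 aa'\mapsto a\otimes a'.
\end{equation}
Suppose $\overline G\ne G_1$. Then both commutants contain a copy of
$\Rr(G_1\setminus\overline G)$, so by (F3) and (F4) the isomorphism is
implemented by a unitary $u$. The type ${\rm I}_\infty$ factor
$\Nn=u^*(B(F(H))\otimes1)u$ satisfies
\begin{equation}\label{split}
 \Rr(G)\subset\Nn\subset\Rr(G_1).
\end{equation}
Now let $G_1\subset\Sigma$ be the base of $\Oo_1$. It contains the
compact set $J(\overline\Oo)\cap\Sigma$. Choose $G\Subset G_1$
containing that set, so that $\Rr_\omega(\Oo)\subset\Rr(G)$. If
$\overline G=G_1$, connectedness would give $G_1=\Sigma$, and then
$\Oo_1=M$ would not be relatively compact. So \eqref{split} applies.

\Part{(e)} Inner regularity holds because test functions have compact
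support. For $G\Subset G_1$, the diamond $\Oo_{G_1}$ is a neighbourhood
of $\overline\Oo$. Outer regularity thus follows from (F1) and
\[
 \bigcap_{G_1\supset\overline G}L(G_1)=\mathbf{k}X_{\overline G}=L(G).
\]

\Part{(f), for $\omega$ itself.} If $\omega$ is pure, (F1) gives
$L(\Sigma)'=0$. This says that $\rho$ is injective. If $h\in L(G')'$,
then $\rho h\in X_{\overline G}$, so $h=\mathbf{k}\rho h\in L(G)$ by
\eqref{thin}. The reverse inclusion is locality. Hence $L(G')'=L(G)$,
and (F1) gives duality.

\Part{(g)} Let $U$ be $G$ or $G'$, and let $h\in L(U)\cap L(U)'$. Then
$\rho h$ vanishes on both $G$ and $G'$. So $\rho h\in X_{\partial G}=0$.
Now $\rho$ is injective on $L(G)$, and on all of $H$ if $\omega$ is
pure. This proves both assertions of factoriality. Hyperfiniteness is
(F3).

Suppose $G'\ne\emptyset$. By Lemma \ref{type}, it suffices to show that
$R_{L(U)}$ does not have closed range. Assume that it does. Its range is
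then the orthogonal complement of its kernel. Take $z=(\chi,0)\in\Dd$
with $\chi=1$ near $\overline G$. We have just seen that $\rho=0$ on
$\ker R_{L(U)}$, so the functional $\Im\langle\cdot,\mathbf{k}z\rangle$
vanishes there. On $L(U)$ it therefore equals
$\Re\langle\cdot,R_{L(U)}h\rangle=\Im\langle\cdot,h\rangle$ for some
$h\in L(U)$. Thus $\rho h=z$ on $U$, while $\rho h=0$ on the other of
the two sets $G,G'$. Since $\partial G$ has measure zero, the first
component of $\rho h$ is $\chi1_U$. This function is $1_G$ or
$\chi-1_G$. Hence $1_G\in H^{1/2}$, which contradicts Lemma
\ref{sob}(b).

Suppose instead that $G'=\emptyset$. Then $\Sigma=\overline G$ is
compact, and \eqref{thin} shows that the factor $\Mm=\Rr(G)$ equals
$\Rr(\Sigma)$. Applied to $\Sigma\Subset\Sigma$, \eqref{product} reads
$B(F(H))\cong\Mm\,\overline\otimes\,\Mm'$. So $\Mm$ is of type I, and it
is infinite by (F3).

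\Part{(f), for locally normal states.} As in \cite{V93}, this follows
from the split property. Let $\pi$ be the irreducible GNS representation
of the state in question. Exhaust $\Sigma$ by sets with smooth boundary,
$G\Subset G_1\Subset G_2\Subset\cdots$. By local normality, $\pi$
extends to compatible normal representations of the $\Rr(G_n)$. These
algebras are factors by (g), so the extensions are faithful. This gives
local quasiequivalence.

If $G'=\emptyset$, then $\Rr(G)=\Rr(\Sigma)$ and duality is just
irreducibility. Otherwise take $\Nn$ from \eqref{split}, and put
$\mathcal{C}=\bigvee_n\pi(\Nn'\cap\Rr(G_n))$. As $\Nn$ is a type I
factor, $\Rr(G_n)=\Nn\vee(\Nn'\cap\Rr(G_n))$. So $\mathcal{C}$ and the
commuting type I factor $\pi(\Nn)$ generate all bounded operators, which
forces $\mathcal{C}'=\pi(\Nn)$. By (F1) and \eqref{thin},
\[
 \Nn'\cap\Rr(G_n)\subset\Rr(G)'\cap\Rr(G_n)\subset\Rr(G'\cap G_{n+1}).
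\]
Hence $\mathcal{C}\subset\pi(\mathcal{A}(\Oo^\perp))''$. Every element
of $\pi(\mathcal{A}(\Oo^\perp))'$ is therefore $\pi(a)$ for some
$a\in\Nn$. By faithfulness, $a$ commutes with $\We(\mathbf{k}x)$ for all
$x\in\Dd_{G'}$. Duality for $\omega$ gives $a\in\Rr(G)$. Thus
$\pi(\mathcal{A}(\Oo^\perp))'\subset\pi(\mathcal{A}(\Oo))''$, and the
reverse inclusion is locality. $\Box$

\Part{Remark.} The sets $\partial G$ and $C$ entered only through
thinness. The theorem therefore also holds, for example, for bases with
Lipschitz boundary.

\appendix
\section{Appendix: Two Properties of $H^{1/2}$}

Both parts of the next lemma are classical in substance. For smooth
boundaries, (a) goes back to \cite{LM}. Part (b) is taken from the
circle of results in \cite{Br}.

\begin{Lemma}\label{sob}
(a) Let $\Sigma$ be the disjoint union of open sets $U,U'$ and a thin
set $Z$. Every $x\in X_c$ vanishing on $U'$ is an $X$-limit of elements
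of $\Dd_U$. These can be chosen with support in any given neighbourhood
of $\supp x$.

\smallskip\noindent
(b) If $G$ is open and both $G$ and $G'$ are non-void, then
$1_G\notin H^{1/2}_{\rm loc}$.
\end{Lemma}

\Proof (a) The claim about supports follows from the first by
multiplication with a cut-off.

Consider first a compactly supported $u\in H^{1/2}$ vanishing on $U'$.
By a partition of unity we may work in $\RR^3$, with squared norm
\[
 \|u\|_{L^2}^2+\iint|u(p)-u(q)|^2\,|p-q|^{-4}\,dp\,dq .
\]
The closure of $C_0^\infty(U)$ is weakly closed. It therefore suffices
to approximate $u$ in $L^2$ by elements of that closure which are
bounded in $H^{1/2}$. Truncating $u$ at heights $\pm n$ does not
increase the norm, so we may assume $u\in L^\infty$. Put
$\chi_\varepsilon=\min(1,\max(0,2-\dist(\cdot,Z)/\varepsilon))$. Since
$Z$ is thin,
\[
 \|\chi_\varepsilon\|_{H^{1/2}}^2
 \le c\,\|\chi_\varepsilon\|_{L^2}\|\chi_\varepsilon\|_{H^1}
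 =O(\varepsilon^{1/2})\,O(\varepsilon^{-1/2})=O(1).
\]
The displayed norm then shows that the functions $(1-\chi_\varepsilon)u$
are bounded in $H^{1/2}$. They tend to $u$ in $L^2$. Each has compact
support in $U$, and so lies in the closure of $C_0^\infty(U)$ by
mollification.

Now let $v\in H^{-1/2}$ have compact support and vanish on $U'$. Suppose
$u\in H^{1/2}$ annihilates $C_0^\infty(U)$, and take a test function
$\chi$ equal to $1$ near $\supp v$. By the first case, with $U$ and $U'$
exchanged, $\chi u$ is a limit of elements of $C_0^\infty(U')$. Hence
$\langle v,u\rangle=\langle v,\chi u\rangle=0$. By the Hahn-Banach
theorem, $v$ lies in the closure of $C_0^\infty(U)$.

(b) For $u\in H^{1/2}(\RR^3)$, Plancherel's theorem and dominated
convergence give $\|u(\cdot+a)-u\|_{L^2}^2=o(|a|)$ as $a\to0$. Where $u$
takes only the values $0$ and $1$, we have
$|u(\cdot+a)-u|=|u(\cdot+a)-u|^2$. There the difference quotients tend
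to zero in $L^1_{\rm loc}$, so $\nabla u=0$. If $1_G$ were in
$H^{1/2}_{\rm loc}$, it would thus be constant almost everywhere on the
connected manifold $\Sigma$. But it equals $1$ on $G$ and $0$ on $G'$.
$\Box$

\end{document}
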